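\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{remk}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title{A short proof of the limit law for\\ random coverage from within}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Place $n$ independent uniform points in a compact region $A\subset\R^d$ with
$C^2$ boundary, and let $R_{n,k}$ be the least radius at which the balls around
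these points cover $A$ at least $k$ times. Penrose found the limiting
distribution of $R_{n,k}$ by flattening the boundary and appealing to the
coverage theorem of Hall and Janson. We give a short, self-contained proof of
his result, for all $d\geq2$ and $k\geq1$ and with the explicit constants.
We apply the Mecke formula to the location in $A$ that is hardest to cover.
This shows that the distribution function of the threshold asymptotically
satisfies a linear integral equation, which we solve. The proof uses no
approximating surface, no earlier coverage theorem, no second moment estimate
and no Poisson approximation.
\end{abstract}

\section{Introduction}

The subject of this paper is the {\em $k$-coverage threshold} $R_{n,k}$ of a
compact region $A\subset\R^d$. Given $n$ independent uniform points in $A$,
this is the least $r$ such that every location in $A$ has at least $k$ of the
points within distance $r$. For $k=1$ it is the Hausdorff distance from the
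sample to $A$. We are interested in its distribution when $n$ is large and $k$
is fixed.

If the set to be covered lies in the interior of the sampling region, the
limiting distribution is given by the work of Hall \cite{Hall} and Janson
\cite{Janson}. Covering all of $A$ is a different problem, because a location
on $\partial A$ can be reached from one side only. It was solved for smooth
$\partial A$ by Penrose \cite[Theorem 3.1]{Pen}. His proof replaces
$\partial A$ by a polytopal surface, cuts the faces into small cubes,
reassembles these into a flat slab, and applies the Hall--Janson theorem in
dimensions $d-1$ and $d$. Controlling the errors requires three auxiliary
length scales. The later extensions to variable radii \cite{PH} and to
manifolds \cite{PYman} also rest on the Hall--Janson theorem, and the latter
again proceeds by cutting and reassembling.

We shall prove Penrose's theorem directly. The threshold is the maximum over
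$A$ of the distance to the $k$th nearest sample point. For a Poisson sample we
express the law of this maximum as an integral over the position of the
maximizer and the sample points that pin it down. The curvature of
$\partial A$ does not enter the Jacobian in this integral, so there is no need
to flatten anything, and the interior and the boundary are treated together.
The only results we quote are the Mecke formula and the area formula. The
paper \cite{Pen} also contains results on polytopes and strong laws of large
numbers, which we do not consider.

Several of our ingredients have a history. Coverage has been studied through
critical points of the distance function by Bobrowski and Weinberger
\cite{BW}, by Bobrowski \cite{Bob} and, on manifolds with boundary, by de
Kergorlay, Tillmann and Vipond \cite{KTV}. Closest to the present paper is the
work of Reani and Bobrowski \cite{RB}, who prove a Poisson limit for the high
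local maxima of the $k$-nearest neighbour distance on the flat torus. Penrose
and Yang \cite{PYrate} reprove the Hall--Janson theorem, with a rate, by
counting lowest points of vacant regions. Neither \cite{RB} nor \cite{PYrate}
has boundary effects, and in both a substantial second moment calculation is
needed to rule out clusters. Here that calculation is replaced by an
elementary argument about a single local maximum (Lemma \ref{lem:given}).

Expressing the law of a maximum through those local maxima that happen to be
global is an idea from the theory of Gaussian fields; see Aza\"{\i}s and
Wschebor \cite{AW}. Our change of variables is a version of the spherical
Blaschke--Petkantschin formula \cite[Theorem 7.3.1]{SW}; spheres centred on a
linear subspace are treated in \cite{EN}. To evaluate the constants we use
Wendel's device of flipping signs \cite{Wendel}, which is put to similar use
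in \cite{ENR}.

\section{Definitions and notation}

Fix integers $d\geq2$ and $k\geq1$. We work throughout with the following
objects.
\begin{itemize}
\item A non-empty compact set $A\subset\R^d$ that is the closure of its
interior $A^o$ and has {\em $C^2$ boundary}: near each of its points,
$\partial A$ is a rotated graph of a $C^2$ function. We write $|A|$ for its
volume, $|\partial A|$ for its surface area, and $f_0:=1/|A|$.
\item Independent uniform points $X_1,X_2,\ldots$ in $A$, and an independent
unit rate Poisson counting process $(Z_t)_{t\geq0}$.
\end{itemize}
Put $\X_n:=\{X_1,\ldots,X_n\}$ and $\Po_t:=\X_{Z_t}$. Thus $\Po_t$ is a
homogeneous Poisson process in $A$ of intensity $\lambda:=tf_0$.

Let $B(x,r)$ be the closed Euclidean ball with centre $x$ and radius $r$. For
finite $\X\subset\R^d$ and $y\in\R^d$, set
\[
\rho_\X(y):=\inf\{r\geq0:\#(\X\cap B(y,r))\geq k\}.
\]
This function is continuous if $\#\X\geq k$, and identically $+\infty$
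otherwise. The $k$-coverage thresholds of the two samples are
\[
R_{n,k}:=\max_{y\in A}\rho_{\X_n}(y);\qquad
R'_{t,k}:=\max_{y\in A}\rho_{\Po_t}(y).
\]

Let $\theta_m$ be the volume of the unit ball in $\R^m$, with $\theta_0:=1$.
Let $\bS$ be the unit sphere in $\R^d$, and $\nu_z$ the inward unit normal at
$z\in\partial A$. Integrals over manifolds are with respect to surface
measure. The letters $c$ and $C$ stand for positive finite constants that may
change from line to line. They depend only on $d$, $k$, $A$ and the number
$\zeta$ below, as do the constants implicit in $O(\cdot)$.

\section{Convergence in distribution}

Define
\begin{align}
c_{d,k}&:=\frac{4^{1-d}\theta_{d-1}^d}{(k-1)!}
\left(\frac{2}{\theta_d}\right)^{d-2+1/d}
\left(1-\frac1d\right)^{d+k-3+1/d};\label{eq:cdk}\\
b_t&:=(1-1/d)\log(tf_0)+(d+k-3+1/d)\log\log t;\nonumber\\
\Lambda(s)&:=c_{d,k}|\partial A|e^{-s}+\1\{d=2,k=1\}\,|A|e^{-2s}.\nonumber
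\end{align}

\begin{theo}[Penrose {\cite[Theorem 3.1]{Pen}}]\label{th:main}
For every $\zeta\in\R$,
\[
\lim_{n\to\infty}\Pr\left[\frac{nf_0\theta_dR_{n,k}^d}{2}-b_n\leq\zeta\right]
=\lim_{t\to\infty}\Pr\left[\frac{tf_0\theta_d(R'_{t,k})^d}{2}-b_t\leq\zeta\right]
=e^{-\Lambda(\zeta)}.
\]
\end{theo}

\begin{remk}
For example, $c_{2,1}=\pi^{-1/2}$ and $c_{3,1}=2^{-4}\pi^{5/3}$. In \cite{Pen}
the constant is written as
\[
\frac{c_{d-1}}{(k-1)!}\,\theta_d^{2-d-1/d}\theta_{d-1}^{2d-3}
\theta_{d-2}^{1-d}(1-1/d)^{d+k-3+1/d}\,2^{-1+1/d},
\]
where $c_m=(\pi\theta_{m-1}/\theta_m)^{m-1}/m!$. The identity
$\theta_m\theta_{m-1}=2^m\pi^{m-1}/m!$ gives
$c_{d-1}\theta_{d-1}^{2d-3}\theta_{d-2}^{1-d}=2^{1-d}\theta_{d-1}^d$, so this
is the same as \eqref{eq:cdk}.
\end{remk}

\begin{remk}
The condition $A=\overline{A^o}$ says that $A$ lies on one side of its
boundary. It is tacit in \cite{Pen} and cannot be dropped: if $A$ were the
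disjoint union of a ball and a sphere, $R_{n,k}$ would not tend to zero.
On the other hand, we use the $C^2$ condition only to know that $\partial A$
is a $C^1$ hypersurface with Lipschitz normal satisfying \eqref{eq:outer} and
\eqref{eq:inner} below. Hence the proof also covers $C^{1,1}$ boundaries.
\end{remk}

\section{Strategy of proof}

Write $\rho$ for $\rho_{\Po_t}$, and set
\[
S_t:=\tfrac12\lambda\theta_d(R'_{t,k})^d-b_t;\qquad F_t(s):=\Pr[S_t\leq s].
\]
Given $t$ and $s>-b_t$, define $r_t(s)>0$ by
$\frac12\lambda\theta_dr_t(s)^d=b_t+s$, so that $S_t\leq s$ if and only if
$R'_{t,k}\leq r_t(s)$.

The maximum of $\rho$ over $A$ is attained at what we call a {\em peak}. This
is the centre of a ball having $k-1$ sample points inside, and held in place
by $d+1$ sample points on its surface, or by $d$ such points if the centre is
on $\partial A$. The density of $S_t$ at $s$ should therefore be the
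intensity of peaks of height $r_t(s)$, multiplied by the probability that
such a peak is the highest. Section \ref{sec:peaks} makes this precise.

In Section \ref{sec:intensity} we show that the first factor tends to
$-\Lambda'(s)$. In Section \ref{sec:given} we show that the second factor is
$F_t(s)+o(1)$, because a peak is unlikely to have a rival nearby and has no
influence further away. Together these give
\begin{equation}\label{eq:key}
1-F_t(\zeta)=\int_\zeta^\infty(-\Lambda'(s))F_t(s)\,ds+o(1)
\qquad\text{as }t\to\infty,
\end{equation}
and it follows in a few lines that $F_t\to e^{-\Lambda}$.

We rely on two textbook results. The {\em Mecke formula}
\cite[Theorem 4.4]{LP} says that for $\ell\in\N$ and measurable $h\geq0$,
\[
\E\sum_{\by}h(\by,\Po_t)
=\lambda^\ell\int_{A^\ell}\E\,h(\by,\Po_t\cup\{y_1,\ldots,y_\ell\})\,d\by,
\]
where the sum is over $\ell$-tuples $\by=(y_1,\ldots,y_\ell)$ of distinct
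points of $\Po_t$. The {\em area formula} (\cite[Theorem 3.2.5]{Federer},
applied in charts) says that if $\Phi$ is a locally Lipschitz map from an
$N$-dimensional $C^1$ submanifold $M$ of a Euclidean space into $\R^N$, then
for measurable $h\geq0$,
\[
\int_{\R^N}\sum_{q\in\Phi^{-1}(y)}h(q)\,dy=\int_Mh(q)\,|\det D\Phi(q)|\,dq.
\]
The map $\Phi$ need not be injective.

\section{Proof of Theorem \ref{th:main}}

\subsection{Preliminaries}

By Taylor's theorem and compactness, there exists $\tau>0$ such that for all
$z\in\partial A$ and $y\in\R^d$,
\begin{align}
y\in A\quad&\Longrightarrow\quad
\langle y-z,\nu_z\rangle\geq-\|y-z\|^2/(2\tau);\label{eq:outer}\\
\langle y-z,\nu_z\rangle\geq\|y-z\|^2/(2\tau)\quad&\Longrightarrow\quad
y\in A.\label{eq:inner}
\end{align}
In other words, a ball of radius $\tau$ touches $\partial A$ at $z$ from each
side. If $x\in A$ is at distance $a<\tau$ from $\partial A$, and $z$ is a
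nearest point of $\partial A$ to $x$, then $x=z+a\nu_z$.

Let $z\in\partial A$ and $r\in(0,\tau)$. Within $B(z,2r)$, the set $A$ differs
from the half-space $\{y:\langle y-z,\nu_z\rangle\geq0\}$ only in a slab of
thickness $4r^2/\tau$. Hence for $h\in[0,1]$,
\begin{equation}\label{eq:vol}
|B(z+hr\nu_z,r)\cap A|=\tfrac12\theta_dr^d\,(1+\phi(h)+O(r)),
\end{equation}
where $\phi(h):=(2\theta_{d-1}/\theta_d)\int_0^h(1-a^2)^{(d-1)/2}\,da$. Since
$\phi$ is concave with $\phi(0)=0$ and $\phi(1)=1$, we have $\phi(h)\geq h$.

\begin{lemm}[Crude coverage bound]\label{lem:crude}
Let $x\in A$, $r\in(0,\tau)$ and $a\geq r$. Each of the following events has
probability at least $1-C(a/r)^d\exp(-c\lambda r^d)$.

(a) Every ball of radius $r$ contained in $A\cap B(x,a)$ holds at least $k$
points of $\Po_t$.

(b) $\rho<r$ throughout $A\cap B(x,a)$.
\end{lemm}

\begin{proof}
(a) Tile $\R^d$ with cubes of diameter $r$. Every ball of radius $r$ contains
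a cube of the tiling. At most $C(a/r)^d$ cubes lie within $A\cap B(x,a)$, and
the number $N$ of points of $\Po_t$ in any one of them satisfies
$\Pr[N<k]\leq2^k\E[2^{-N}]=2^k\exp(-c\lambda r^d)$.

(b) Every $y\in A$ lies in a ball of radius $r/4$ contained in $A$. Indeed, if
$\dist(y,\partial A)\geq r/4$ we can take $B(y,r/4)$, and otherwise
$B(z+(r/4)\nu_z,r/4)$ with $z$ a nearest point of $\partial A$ to $y$. Now
apply (a) with $r/4$ and $2a$ in place of $r$ and $a$.
\end{proof}

Taking $a=\operatorname{diam}A$ and $r=r_t(K\log t)$ in part (b), we can
choose a constant $K>0$, fixed from now on, such that
\begin{equation}\label{eq:cutoff}
\lim_{t\to\infty}\Pr[S_t>K\log t]=0.
\end{equation}

\subsection{Peaks and the law of the maximum}\label{sec:peaks}

We say that finitely many vectors $v_i$ {\em surround the origin} in an
$m$-dimensional Euclidean space if $0$ is interior to their convex hull.
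Equivalently, every $w\neq0$ in that space has $\langle w,v_i\rangle>0$ for
some $i$. At least $m+1$ vectors are needed for this. If $v_0,\ldots,v_m$
surround the origin, let $\Delta(v_0,\ldots,v_m)$ be the absolute value of the
determinant with rows $(1,v_0),\ldots,(1,v_m)$ in orthonormal coordinates,
which is then positive. Otherwise set $\Delta(v_0,\ldots,v_m):=0$.

Put $M_d:=A^o$ and $M_{d-1}:=\partial A$. For $m\in\{d-1,d\}$ and $x\in M_m$,
let $T_x$ be the tangent space of $M_m$ at $x$ (so $T_x=\R^d$ or
$T_x=\nu_x^\perp$), and let $\pi_x$ be orthogonal projection onto $T_x$. Set
$\Omega_m:=M_m\times\bS^{m+1}$, where $\bS^{m+1}$ is the product of $m+1$
copies of $\bS$, and let $\Omega$ be the disjoint union of $\Omega_{d-1}$ and
$\Omega_d$. It has finite measure. We always write $\omega\in\Omega$ as
$\omega=(x,u_0,\ldots,u_m)$, and set
\[
J(\omega):=\Delta(\pi_xu_0,\ldots,\pi_xu_m);\qquad
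Y(\omega,r):=\{x+ru_0,\ldots,x+ru_m\}.
\]
We call $(\omega,r)$ a {\em peak} of $\Po_t$, {\em located at} $x$, if
$J(\omega)>0$, the points of $\Po_t$ on $\partial B(x,r)$ are those of
$Y(\omega,r)$, and exactly $k-1$ points of $\Po_t$ lie in the interior of
$B(x,r)$. In that case $\rho(x)=r$. A location carrying a peak carries exactly
$(m+1)!$ of them, one for each ordering of the $u_i$.

The next lemma uses a perturbation argument of the kind found in
\cite{Pen,PYrate}.

\begin{lemm}\label{lem:peak}
Almost surely, if $R'_{t,k}<\tau$ then every maximizer of $\rho$ over $A$ is
the location of a peak.
\end{lemm}

\begin{proof}
The $(m+2)$-tuples of points lying on a common sphere centred in $M_m$ form
the image of $M_m\times\bS^{m+2}\times(0,\infty)$ under a $C^1$ map. This
manifold has dimension $(m+2)d-1$, so its image in $\R^{(m+2)d}$ is null.
Hence, almost surely, no sphere centred in $M_m$ passes through more than
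$m+1$ points of $\Po_t$.

Let $x\in M_m$ be a maximizer with $r:=\rho(x)<\tau$; clearly $r>0$. Let
$x+ru_i$, $i\in I$, be the points of $\Po_t$ on $\partial B(x,r)$, and let
$j\leq k-1$ be the number of points in the interior of $B(x,r)$. We claim that
whenever $I'\subset I$ omits at most $k-1-j$ indices, the vectors
$\pi_xu_i$, $i\in I'$, surround the origin in $T_x$.

If not, there is a unit vector $w\in T_x$ with $\langle w,u_i\rangle\leq0$ for
all $i\in I'$. For small $\alpha>0$, put
\[
y:=\begin{cases}x+\alpha w&\text{if }x\in A^o,\\
x+\tau(\sin\alpha)w+\tau(1-\cos\alpha)\nu_x&\text{if }x\in\partial A.
\end{cases}
\]
In the second case $\langle y-x,\nu_x\rangle=\|y-x\|^2/(2\tau)$. So in both
cases $y\in A$, and $\langle y-x,u_i\rangle\leq\|y-x\|^2/(2\tau)$ for
$i\in I'$. Therefore
\[
\|y-(x+ru_i)\|^2\geq r^2+(1-r/\tau)\|y-x\|^2>r^2,\qquad i\in I'.
\]
For small $\alpha$, the points of $\Po_t$ outside $B(x,r)$ are also outside
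$B(y,r)$. Thus $B(y,r)$ holds at most $k-1$ points and $\rho(y)>r$. This
contradiction proves the claim.

Taking $I'=I$ shows that $\#I\geq m+1$, and hence $\#I=m+1$. No index can then
be omitted, so $j=k-1$.
\end{proof}

Let $p(a):=e^{-a}a^{k-1}/(k-1)!$. Given $\omega\in\Omega$ and $s>-b_t$, write
$r$ for $r_t(s)$ and define
\begin{equation}\label{eq:gt}
g_t(\omega,s):=\frac{2(\lambda r^{d-1})^m}{d\theta_d\,(m+1)!}\,J(\omega)\,
\1\{Y(\omega,r)\subset A\}\,p(\lambda|B(x,r)\cap A|).
\end{equation}
We also define the sample with a peak planted at $x$, namely
\[
\Po^*:=(\Po_t\setminus B(x,r))\cup Y(\omega,r)\cup\{W_1,\ldots,W_{k-1}\},
\]
where the $W_j$ are uniform in $B(x,r)\cap A$, independent of each other and
of $\Po_t$. Write $\rho^*$ for $\rho_{\Po^*}$. Let $q_t^+(\omega,s)$ be the
probability that $x$ maximizes $\rho^*$ over $A$, and $q_t^-(\omega,s)$ the
probability that it is the only maximizer. The maximizer of $\rho$ need not
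be shown to be unique (a point that takes some work; cf.\ \cite{PenRec}),
because we carry both of these quantities.

\begin{prop}[Law of the maximum]\label{prop:law}
If $-b_t<\zeta<\zeta'$ and $r_t(\zeta')<\tau$, then
\[
\int_\zeta^{\zeta'}\!\!\int_\Omega g_tq_t^-\,d\omega\,ds
\;\leq\;\Pr[\zeta<S_t\leq\zeta']\;\leq\;
\int_\zeta^{\zeta'}\!\!\int_\Omega g_tq_t^+\,d\omega\,ds.
\]
\end{prop}

\begin{proof}
Let $N^+$ be the number of peaks $(\omega,r)$ with
$r_t(\zeta)<r\leq r_t(\zeta')$ that are located at a maximizer of $\rho$, each
counted with weight $1/(m+1)!$. Define $N^-$ in the same way, but require the
location to be the only maximizer. By Lemma \ref{lem:peak},
\[
N^-\leq\1\{\zeta<S_t\leq\zeta'\}\leq N^+\quad\text{almost surely},
\]
so it suffices to compute $\E N^\pm$.

Fix $m$, and consider the map $\Phi(\omega,r):=(x+ru_0,\ldots,x+ru_m)$ from
$\Omega_m\times(0,\infty)$ to $\R^{(m+1)d}$. These spaces have the same
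dimension. Given a tangent vector $(\dot x,\dot u_0,\ldots,\dot u_m,\dot r)$,
with $\dot x\in T_x$ and $\dot u_i\perp u_i$, the $i$th entry of its image
under $D\Phi$ is $\dot x+\dot ru_i+r\dot u_i$. The component of this entry
along $u_i$ is $\dot r+\langle\dot x,\pi_xu_i\rangle$. Its component in
$u_i^\perp$ is $r\dot u_i$ plus a term depending only on $\dot x$. Thus
$D\Phi$ is block triangular, and on the open set $\{J>0\}$,
\[
|\det D\Phi(\omega,r)|=r^{(m+1)(d-1)}J(\omega).
\]
In particular $\Phi$ is a local diffeomorphism on this set, so the sums we
consider are countable and measurable. Apply the Mecke formula with
$\ell=m+1$, followed by the area formula. For measurable $h\geq0$ this gives
\begin{multline*}
\E\sum_{(\omega,r)}h(\omega,r,\Po_t)\\
=\int_0^\infty\!\!\int_{\Omega_m}(\lambda r^{d-1})^{m+1}J(\omega)
\1\{Y(\omega,r)\subset A\}\,
\E\,h(\omega,r,\Po_t\cup Y(\omega,r))\,d\omega\,dr,
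\end{multline*}
where the sum is over $(\omega,r)\in\Omega_m\times(0,\infty)$ with
$J(\omega)>0$ and $Y(\omega,r)\subset\Po_t$.

Such a pair $(\omega,r)$, if now regarded as fixed, is a peak of
$\Po_t\cup Y(\omega,r)$ exactly when $\Po_t$ has $k-1$ points in $B(x,r)$, up
to a null event. This has probability $p(\lambda|B(x,r)\cap A|)$, and given
that it happens, $\Po_t\cup Y(\omega,r)$ is distributed as $\Po^*$. Finally,
substitute $r=r_t(s)$, so that $\lambda r^{d-1}\,dr=2\,ds/(d\theta_d)$, and
sum over $m$. We obtain
$\E N^\pm=\int_\zeta^{\zeta'}\int_\Omega g_tq_t^\pm\,d\omega\,ds$.
\end{proof}

\subsection{The intensity of peaks}\label{sec:intensity}

Both terms of $\Lambda$ come from the following integral. In its proof, and
again afterwards, we use the identity
\begin{equation}\label{eq:cauchy}
\int_{\{e\in\R^j:\|e\|=1\}}|\langle v,e\rangle|\,de=2\theta_{j-1}\|v\|,
\qquad v\in\R^j.
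\end{equation}

\begin{lemm}\label{lem:integral}
Let $\mu$ be a finite measure on $\R^m$ with bounded support and no atom at
$0$, invariant under orthogonal maps. Put
$\beta:=\int|\langle v,e\rangle|\,\mu(dv)$, where $e$ is any unit vector. Then
\[
\int\Delta\,d\mu^{m+1}=(m+1)!\,\theta_m\,\mu(\R^m)\,(\beta/4)^m.
\]
\end{lemm}

\begin{proof}
Put $\delta_i:=(-1)^i\det(v_j)_{j\neq i}$. For almost every
$(v_0,\ldots,v_m)$, all the $\delta_i$ are non-zero and
$\sum_i\delta_iv_i=0$ is the only linear relation among the $v_i$, up to a
scalar. The $v_i$ then surround the origin if and only if the $\delta_i$ have
a common sign, in which case $\Delta=\sum_i|\delta_i|$. Changing the signs of
some of the $v_i$ preserves $\mu^{m+1}$ and each $|\delta_i|$, and exactly two
of the $2^{m+1}$ choices of sign produce vectors surrounding the origin. Hence
\[
\int\Delta\,d\mu^{m+1}=2^{-m}(m+1)\,\mu(\R^m)
\int|\det(v_1,\ldots,v_m)|\,d\mu^m.
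\]
The last integrand is the product over $i$ of the distance from $v_i$ to the
span of $v_1,\ldots,v_{i-1}$. By \eqref{eq:cauchy}, the length of the
projection of $v$ onto any $j$-dimensional subspace has $\mu$-integral
$\beta j\theta_j/(2\theta_{j-1})$. Integrating out $v_m,\ldots,v_1$ in turn,
we find that the last integral equals
$\prod_{j=1}^m\beta j\theta_j/(2\theta_{j-1})=m!\,\theta_m(\beta/2)^m$.
\end{proof}

Call $\omega$ {\em admissible} if $J(\omega)>0$ and, in the case
$x\in\partial A$, also $\langle u_i,\nu_x\rangle>0$ for all $i$.

\begin{lemm}[Limiting intensity]\label{lem:intensity}
There is a function $g\geq0$ on $\Omega\times\R$, vanishing unless $\omega$ is
admissible, such that $\int_\Omega g(\omega,s)\,d\omega=-\Lambda'(s)$ for all
$s$, and for every $\zeta\in\R$,
\[
\lim_{t\to\infty}\int_\zeta^\infty\!\!\int_\Omega
\big|g_t(\omega,s)\1\{s\leq K\log t\}-g(\omega,s)\big|\,d\omega\,ds=0.
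\]
\end{lemm}

\begin{proof}
Write $r:=r_t(s)$ and $L:=b_t+s=\frac12\lambda\theta_dr^d$. Uniformly over
$s\in[\zeta,K\log t]$, for large $t$ we have $c\leq L/\log t\leq C$, and
$Lr\to0$. For fixed $s$ we have $L/\log t\to1-1/d$. By the definition of
$b_t$,
\begin{equation}\label{eq:scale}
(\lambda r^{d-1})^{d-1}p(L)=\frac{(2/\theta_d)^{d-2+1/d}}{(k-1)!}
\left(\frac{L}{\log t}\right)^{d+k-3+1/d}e^{-s}.
\end{equation}
This is at most $Ce^{-s}$, and for fixed $s$ it tends to
$4^{d-1}\theta_{d-1}^{-d}c_{d,k}e^{-s}$. We consider three cases, according to
the position of $x$.

\medskip
{\em Case 1: $x\in\partial A$.} By \eqref{eq:vol},
$p(\lambda|B(x,r)\cap A|)=(1+o(1))p(L)$ uniformly. By \eqref{eq:outer} and
\eqref{eq:inner}, $\1\{x+ru_i\in A\}\to\1\{\langle u_i,\nu_x\rangle>0\}$
unless $u_i\perp\nu_x$. So by \eqref{eq:gt} and \eqref{eq:scale}, $g_t\leq
Ce^{-s}$, and almost everywhere $g_t$ tends to
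\[
g(\omega,s):=\frac{2\cdot4^{d-1}c_{d,k}e^{-s}}{d\theta_d\,d!\,\theta_{d-1}^d}
\,J(\omega)\,\1\{\omega\text{ is admissible}\}.
\]
Apply Lemma \ref{lem:integral} with $m=d-1$, taking $\mu$ to be the image
under $\pi_x$ of surface measure on $\{u\in\bS:\langle u,\nu_x\rangle>0\}$.
Here $\mu$ has mass $d\theta_d/2$, and $\beta=\theta_{d-1}$ by
\eqref{eq:cauchy}. This gives
$\int_{\Omega_{d-1}}g(\omega,s)\,d\omega=c_{d,k}|\partial A|e^{-s}$.

\medskip
{\em Case 2: $\dist(x,\partial A)\geq r$.} Now $B(x,r)\subset A$, and
\[
(\lambda r^{d-1})^dp(2L)=\frac{\theta_d^{1-d}}{(k-1)!}\,\lambda^{(2/d)-1}
\frac{(2L)^{d+k-2}}{(\log t)^{2(d+k-3+1/d)}}\,e^{-2s}.
\]
This is at most $Ce^{-s}$. For fixed $s$ it tends to $e^{-2s}/\pi$ if
$(d,k)=(2,1)$, and to zero otherwise. Each fixed $(\omega,s)$ with $x\in A^o$
falls under this case for large $t$, and $g_t(\omega,s)$ tends to
\[
g(\omega,s):=\1\{d=2,k=1\}\,J(\omega)\,e^{-2s}/(6\pi^2).
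\]
Lemma \ref{lem:integral}, with $m=2$ and $\mu$ the arc length measure on the
unit circle (so $\beta=4$), gives $\int\Delta\,d\mu^3=12\pi^2$. Therefore
$\int_{\Omega_d}g(\omega,s)\,d\omega=\1\{d=2,k=1\}\,2|A|e^{-2s}$.

\medskip
By dominated convergence, it remains only to show that the integral of $g_t$
over the third case tends to zero.

\medskip
{\em Case 3: $0<\dist(x,\partial A)<r$.} Write $x=z+hr\nu_z$ with
$z\in\partial A$ and $0<h<1$. By \eqref{eq:vol}, we have
$L+Lh-o(1)\leq\lambda|B(x,r)\cap A|\leq2L$, and hence
\[
p(\lambda|B(x,r)\cap A|)\leq Cp(L)e^{-Lh}.
\]
If $g_t(\omega,s)>0$ then the $u_i$ surround the origin in $\R^d$, so one of
them has $\langle u_i,\nu_z\rangle<0$. Since $x+ru_i\in A$, \eqref{eq:outer}
then gives
\[
-h-2r/\tau\leq\langle u_i,\nu_z\rangle<0.
\]
(A similar constraint is exploited in \cite[Section 7.2]{Pen}.) This confines
$(u_0,\ldots,u_d)$ to a set of measure at most $C(h+r)$. The map
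$(z,a)\mapsto z+a\nu_z$ is Lipschitz on $\partial A\times[0,\tau]$, so by the
area formula we may bound $dx$ by $Cr\,dh\,dz$. Using \eqref{eq:scale}, we see
that the integral of $g_t(\cdot,s)$ over the $\omega$ in this case is at most
\[
C(\lambda r^{d-1})^dp(L)\,r\int_0^1(h+r)e^{-Lh}\,dh
\leq Ce^{-s}L\left(\frac1{L^2}+\frac rL\right)\leq\frac{Ce^{-s}}{\log t}.
\]
Integrating over $s\in[\zeta,K\log t]$ completes the proof.
\end{proof}

\subsection{Coverage in the presence of a peak}\label{sec:given}

The next lemma says that planting a peak has little effect on whether the rest
of $A$ is covered. The reason is that the points forming the peak cover a ball
around it whose radius is a {\em fixed} fraction of $r$. Beyond that ball,
Lemma \ref{lem:crude} suffices.

\begin{lemm}\label{lem:given}
Fix $s\in\R$ and an admissible $\omega\in\Omega$. Then as $t\to\infty$,
\[
q_t^+(\omega,s)=\Pr[S_t\leq s]+o(1);\qquad q_t^-(\omega,s)=\Pr[S_t<s]+o(1).
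\]
\end{lemm}

\begin{proof}
Write $r:=r_t(s)$, so that $r\to0$ and $\lambda r^d\to\infty$. Note that
$\rho^*(x)=r$. If $y\notin B(x,2r)$, then $\Po_t$ and $\Po^*$ agree on
$B(y,r)$, so $\rho(y)-r$ and $\rho^*(y)-r$ have the same sign (positive,
negative or zero). By Lemma \ref{lem:crude}(b), $\rho<r$ on $A\cap B(x,2r)$
with probability tending to 1. We shall show that
\begin{equation}\label{eq:near}
\Pr[\rho^*<r\text{ on }A\cap B(x,2r)\setminus\{x\}]\to1.
\end{equation}
When both of these events occur, $x$ maximizes $\rho^*$ if and only if
$R'_{t,k}\leq r$, and it is the only maximizer if and only if $R'_{t,k}<r$.
So \eqref{eq:near} implies the lemma.

To prove \eqref{eq:near}, rescale by setting
$A_t:=\{v\in B(0,2):x+rv\in A\}$. Put $\nu:=\nu_x$ if $x\in\partial A$, and
$\nu:=0$ if $x\in A^o$. By \eqref{eq:outer},
\begin{equation}\label{eq:tilt}
\langle v,\nu\rangle\geq-(r/\tau)\|v\|,\qquad v\in A_t.
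\end{equation}
By admissibility, $\max_i\langle e,u_i\rangle>0$ for every $e\in\bS$ with
$\langle e,\nu\rangle\geq0$. Indeed, if $\pi_xe\neq0$ we choose $i$ with
$\langle\pi_xe,u_i\rangle>0$, and the normal component of $e$ makes a
non-negative contribution; if $\pi_xe=0$ then $e=\nu_x$ and any $i$ will do.
By compactness and \eqref{eq:tilt}, there is therefore $a\in(0,1)$ such that
for all large $t$,
\[
\max_i\langle v,u_i\rangle\geq a\|v\|,\qquad v\in A_t.
\]
Fix $\eps\in(0,a)$.

First consider $v\in A_t$ with $0<\|v\|\leq\eps$. For some $i$ we have
$\|v-u_i\|^2\leq1+\|v\|^2-2a\|v\|<1$. Except on an event of probability at
most $C\eps$, all of $W_1,\ldots,W_{k-1}$ are at distance less than
$(1-\eps)r$ from $x$. Then these points and $x+ru_i$ are $k$ points of $\Po^*$
at distance less than $r$ from $x+rv$. So outside that event,
$\rho^*(x+rv)<r$ for all such $v$.

Now consider $v\in A_t$ with $\eps<\|v\|\leq2$. Put
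$v':=(1+\eps/2)v/\|v\|$, so that $\|v'-v\|\leq1-\eps/2$, and let
\[
B_v:=B\big(v'+(\eps/4)\nu,\ \eps/8\big).
\]
Every $w\in B_v$ has $\|w-v'\|\leq3\eps/8$, and hence $1<\|w\|<2$ and
$\|w-v\|<1$. Moreover $B_v\subset A_t$ for all large $t$, uniformly in $v$.
This is clear if $x\in A^o$. If $x\in\partial A$, then by \eqref{eq:tilt}
every $w\in B_v$ has $\langle w,\nu\rangle\geq\eps/8-2r/\tau\geq2r/\tau$ for
large $t$, and \eqref{eq:inner} applies. By Lemma \ref{lem:crude}(a), with
probability tending to 1, all of the balls $x+rB_v$ simultaneously hold at
least $k$ points of $\Po_t$. These points lie outside $B(x,r)$, so they belong
to $\Po^*$, and therefore $\rho^*(x+rv)<r$ for all such $v$.

Thus the event in \eqref{eq:near} fails with probability at most
$C\eps+o(1)$. Since $\eps$ can be taken arbitrarily small, \eqref{eq:near}
follows.
\end{proof}

\subsection{Conclusion of the proof}

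\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\zeta\in\R$. Apply Proposition \ref{prop:law} with $\zeta'=K\log t$. By
\eqref{eq:cutoff}, Lemma \ref{lem:intensity} and the bounds
$0\leq q_t^\pm\leq1$,
\[
\int_\zeta^\infty\!\!\int_\Omega gq_t^-\,d\omega\,ds-o(1)
\leq1-F_t(\zeta)\leq
\int_\zeta^\infty\!\!\int_\Omega gq_t^+\,d\omega\,ds+o(1).
\]
For each $t$, $\Pr[S_t<s]=F_t(s)$ for all but countably many $s$. So by Lemma
\ref{lem:given} and dominated convergence, both integrals equal
$\int_\zeta^\infty(-\Lambda'(s))F_t(s)\,ds+o(1)$. This proves \eqref{eq:key}.

The function $e^{-\Lambda}$ satisfies \eqref{eq:key} with no error term. Given
any sequence $t_j\to\infty$, put
$\delta(s):=\limsup_j|F_{t_j}(s)-e^{-\Lambda(s)}|$. Subtracting the two
equations and using Fatou's lemma, we obtain
\[
\delta(\zeta)\leq\int_\zeta^\infty(-\Lambda'(s))\,\delta(s)\,ds,
\qquad\zeta\in\R.
\]
Since $\delta\leq1$, induction gives $\delta\leq\Lambda^\ell/\ell!$ for every
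$\ell\in\N$, and hence $\delta\equiv0$. Thus $F_t\to e^{-\Lambda}$ pointwise,
which is the assertion about $R'_{t,k}$.

The passage to a sample of fixed size is standard. Let $t^\pm:=n\pm n^{3/4}$.
By Chebyshev's inequality, $Z_{t^-}\leq n\leq Z_{t^+}$ with probability
tending to 1. On this event $R'_{t^+,k}\leq R_{n,k}\leq R'_{t^-,k}$, so that
\[
\frac n{t^+}(S_{t^+}+b_{t^+})-b_n\;\leq\;\frac{nf_0\theta_dR_{n,k}^d}2-b_n
\;\leq\;\frac n{t^-}(S_{t^-}+b_{t^-})-b_n.
\]
Now $n/t^\pm=1+O(n^{-1/4})$ and $b_{t^\pm}=b_n+o(1)=O(\log n)$. Hence the
two outer expressions both converge in distribution to the law with the
continuous distribution function $e^{-\Lambda}$, and so does the middle one.
\end{proof}

\end{document}
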